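\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ls}{\mathrm{L}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oO}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
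\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of well-posedness for space-time fractional\\
equations with singular boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chan, G\'omez-Castro and V\'azquez on
Caputo and Riemann--Liouville diffusion problems with singular boundary data in
a bounded domain. The normalised kernel of the problem has an explicit mass, so
by Scheff\'e's lemma it depends continuously on its pole, in a weighted $L^1$
space and up to the boundary. Existence of weak-dual solutions then reduces to
Fubini's theorem, and their approximation by interior sources to uniform
continuity. We also prove that continuous boundary data are attained. Two
hypotheses of the original theorem turn out to be unnecessary.
\end{abstract}

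\section{Introduction}

Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain, let
$\delta(x)=\dist(x,\pO)$, and let $\Ls$ be a self-adjoint elliptic operator of
order $2s$, possibly nonlocal. For $0<\alpha<1$ we study
\begin{equation}
\tag{P$_\bullet$}\label{eq:P}
\begin{dcases}
\prescript{\bullet}{}\partial_t^\alpha u+\Ls u=f, & x\in\Omega,\ 0<t<T,\\
u=0, & x\notin\oO\ \text{(if applicable)},\ 0<t<T,\\
\lim_{x\to\zeta}\frac{u(t,x)}{u^\star(x)}=h(t,\zeta), & \zeta\in\pO,\ 0<t<T.
\end{dcases}
\end{equation}
The reference function $u^\star$ is defined in \eqref{eq:ustar} and typically
blows up on $\pO$. The symbol $\bullet\in\{C,R\}$ selects the Caputo or the
Riemann--Liouville derivative,
\[
\prescript{C}{}\partial_t^\alpha=\cI^{1-\alpha}\partial_t,\qquad
\prescript{R}{}\partial_t^\alpha=\partial_t\,\cI^{1-\alpha},\qquad
\text{where}\quad
\cI^{1-\alpha}w(t)=\int_0^t\frac{\tau^{-\alpha}}{\Gamma(1-\alpha)}\,w(t-\tau)\diff\tau .
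\]
The respective initial conditions are $u(0)=u_0$ and $\cI^{1-\alpha}u(0^+)=u_0$.

\bigskip

Singular boundary data for this class of operators were treated by Abatangelo,
G\'omez-Castro and V\'azquez \cite{AGV} in the elliptic case, and by Chan,
G\'omez-Castro and V\'azquez \cite{CGV1} for $\alpha=1$. The Caputo problem with
$h=0$ is covered by the book of Gal and Warma \cite{GW}. The well-posedness of
\eqref{eq:P} with $h\neq0$ is the main result of \cite{CGV2}.

Our purpose is to prove that result more simply. We regard $u_0$, $f$ and $h$
as a single measure on $[0,T)\times\oO$ and integrate a single kernel against
it. The existence theory then rests on one property of this kernel,
Lemma~\ref{lem:key}.

\bigskip

Among related works, the closest in viewpoint is that of Armstrong, Bogdan and
Rutkowski \cite{ABR}. For the restricted fractional Laplacian and $\alpha=1$,
they extend the normalised heat kernel continuously to the closure of a
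Lipschitz set and allow measures as boundary data. For non-homogeneous
time-fractional problems with second-order operators, see \cite{KY}.

\section{Main result and comparison with the earlier proof}
\label{sec:main}

We work in the setting of \cite{CGV2} and keep its labels for the hypotheses.
For $\zeta\in\pO$ we write
$D_\gamma w(\zeta)=\lim_{\Omega\ni y\to\zeta}w(y)/\delta(y)^\gamma$. On kernels,
$D_\gamma$ acts in the last variable.

\begin{hypothesis}[Green kernel]
There are $s,\gamma\in(0,1]$ such that $\cG=\Ls^{-1}$ has a symmetric kernel
$\bG$, the limit $D_\gamma\bG$ exists, and
\begin{gather}
\tag{G1}\label{G1}
\bG(x,y)\asymp|x-y|^{2s-d}
\Big(1\wedge\frac{\delta(x)}{|x-y|}\Big)^\gamma
\Big(1\wedge\frac{\delta(y)}{|x-y|}\Big)^\gamma,\\
\tag{G2}\label{G2}
D_\gamma\bG(x,\zeta)\asymp\delta(x)^\gamma\,|x-\zeta|^{2s-d-2\gamma},\\
\tag{G3}\label{G3}
\cG:\delta^\gamma L^\infty(\Omega)\to\delta^\gamma C(\oO).
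\end{gather}
\end{hypothesis}

The reference function in \eqref{eq:P} is
\begin{equation}\label{eq:ustar}
u^\star(x)=\int_{\pO}D_\gamma\bG(x,\zeta)\diff\zeta .
\end{equation}
As in \cite{CGV2}, $(\varphi_i)$ is an orthonormal basis of $L^2(\Omega)$ with
$\cG\varphi_i=\lambda_i^{-1}\varphi_i$ and $0<\lambda_1\le\lambda_2\le\cdots$,
and $\cS(t)=e^{-t\Ls}$ is the heat semigroup.

\begin{hypothesis}[Submarkovian property]
For all $t>0$,
\begin{equation}\tag{S1}\label{S1}
0\le w\le1\implies 0\le\cS(t)w\le1 .
\end{equation}
\end{hypothesis}

Both the statement and the proof in \cite{CGV2} rely on the heat kernel
constructed in \cite{CGV1}. The following is all we need about it. To keep the
paper self-contained, we prove it in Appendix~\ref{app}.

\begin{proposition}\label{prop:heat}
Assume \eqref{G1}, \eqref{G3} and \eqref{S1}. One can choose $\varphi_1$ so that
$\psi_1=\varphi_1/\delta^\gamma$ is continuous and positive on $\oO$. The
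operator $\cS(t)$ has the symmetric kernel
$\bS(t,x,y)=\delta(x)^\gamma\delta(y)^\gamma p(t,x,y)$, where $p\ge0$ is
continuous on $(0,\infty)\times\oO\times\oO$ and
\begin{equation}\label{eq:pbound}
p(t,x,y)\le C_r\,e^{-\lambda_1t}\qquad\text{for } t\ge r>0 .
\end{equation}
In particular, $D_\gamma\bS(t,x,\zeta)=\delta(x)^\gamma p(t,x,\zeta)$.
\end{proposition}

The Mainardi function $\Phi_\alpha$ is the probability density on $(0,\infty)$
with Laplace transform
\begin{equation}\label{eq:Phi}
\int_0^\infty\Phi_\alpha(\tau)e^{-z\tau}\diff\tau
=\sum_{n=0}^\infty\frac{(-z)^n}{\Gamma(\alpha n+1)},\qquad z\ge0,
\end{equation}
see \cite{MMP}. For a function $F$ of time we put
\[
F^\sharp(t)=\alpha t^{\alpha-1}\int_0^\infty\tau\,\Phi_\alpha(\tau)F(\tau t^\alpha)\diff\tau .
\]
Let $\cS_\alpha(t)$ and $\cP_\alpha(t)$ be the integral operators with kernels
\[
\bS_\alpha(t,x,y)=\int_0^\infty\Phi_\alpha(\tau)\,\bS(\tau t^\alpha,x,y)\diff\tau,
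\qquad \bP_\alpha=\bS^\sharp .
\]

\begin{hypothesis}[$D_\gamma$ commutes with the time integrals]
\begin{equation}\tag{E}\label{E}
D_\gamma\bP_\alpha=(D_\gamma\bS)^\sharp,\qquad
D_\gamma\bG(x,\zeta)=\int_0^\infty D_\gamma\bS(t,x,\zeta)\diff t .
\end{equation}
\end{hypothesis}

The solution formula of \cite{CGV2} is
\begin{equation}\label{eq:H}
\begin{aligned}
\cH_\bullet[u_0,f,h](t)=\cH_\bullet[u_0,0,0](t)
&+\int_0^t\cP_\alpha(t-\tau)f(\tau)\diff\tau\\
&+\int_0^t\!\!\int_{\pO}D_\gamma\bP_\alpha(t-\tau,\cdot,\zeta)\,h(\tau,\zeta)\diff\zeta\diff\tau,
\end{aligned}
\end{equation}
with $\cH_C[u_0,0,0](t)=\cS_\alpha(t)u_0$ and
$\cH_R[u_0,0,0](t)=\cP_\alpha(t)u_0$. We omit $\bullet$ when $u_0=0$.

Let $X=L^1((0,\infty)\times\Omega,\varphi_1(x)\diff x\diff t)$, and define $X_T$
in the same way on $(0,T)\times\Omega$. Since $\varphi_1\asymp\delta^\gamma$, we
have $X_T=L^1(0,T;L^1(\Omega,\delta^\gamma))$ with equivalent norms. The two
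cases of \cite[Definition~2.4]{CGV2} can be written together by means of the
finite measures on $[0,T)$
\[
\diff\kappa_C(\tau)=\frac{\tau^{-\alpha}}{\Gamma(1-\alpha)}\diff\tau,\qquad
\kappa_R=\text{the unit mass at }\tau=0 .
\]

\begin{definition}
A function $u\in X_T$ is a \emph{weak-dual solution} of \eqref{eq:P} if, for
every $\phi\in\delta^\gamma L^\infty((0,T)\times\Omega)$ and with
$v=\cH[0,\phi,0]$,
\begin{equation}\label{eq:weak}
\begin{aligned}
\int_0^T\!\!\int_\Omega u(t,x)\phi(T-t,x)\diff x\diff t
&=\int_{[0,T)}\int_\Omega u_0(y)\,v(T-\tau,y)\diff y\diff\kappa_\bullet(\tau)\\
&\quad+\int_0^T\!\!\int_\Omega f(\tau,y)\,v(T-\tau,y)\diff y\diff\tau\\
&\quad+\int_0^T\!\!\int_{\pO}h(\tau,\zeta)\,D_\gamma v(T-\tau,\zeta)\diff\zeta\diff\tau .
\end{aligned}
\end{equation}
\end{definition}

Finally, for large $j$ let $A_j=\{x\in\Omega:1/j<\delta(x)<2/j\}$, let $P_{\pO}$
be the nearest-point projection onto $\pO$, and set
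\[
f_j(t,x)=\frac{|\pO|}{|A_j|}\,\frac{\chi_{A_j}(x)}{\delta(x)^\gamma}\,h(t,P_{\pO}(x)).
\]

\begin{theorem}\label{thm:main}
Assume \eqref{G1}, \eqref{G2}, \eqref{G3}, \eqref{S1} and \eqref{E}. Let
$u_0\in L^1(\Omega,\delta^\gamma)$, $f\in X_T$ and $h\in L^1((0,T)\times\pO)$.
\begin{enumerate}[\rm i)]
\item There are numbers $\eta_j\to0$, independent of $h$ and $T$, such that
\[
\big\|\cH[0,f_j,0]-\cH[0,0,h]\big\|_{X_T}\le\eta_j\|h\|_{L^1}.
\]
\item Problem \eqref{eq:P} has exactly one weak-dual solution, namely
$u=\cH_\bullet[u_0,f,h]$, and
\[
\|u\|_{X_T}\le C_T\big(\|u_0\|_{L^1(\Omega,\delta^\gamma)}+\|f\|_{X_T}+\|h\|_{L^1}\big).
\]
\item If $h$ is bounded, and continuous at $(t,\zeta_0)\in(0,T]\times\pO$, then
\[
\lim_{x\to\zeta_0}\frac{\cH[0,0,h](t,x)}{u^\star(x)}=h(t,\zeta_0).
\]
\end{enumerate}
\end{theorem}

This contains the main theorem \cite[Theorem~2.6]{CGV2}, which is the case
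$u_0=f=0$, and also \cite[Theorem~2.5]{CGV2}, which is the case $h=0$. Part iii)
covers the continuous data considered there, whether or not they depend on time.

\paragraph{On the hypotheses.}
Two further assumptions are made in \cite{CGV2}: an off-diagonal bound (S2) on
$\bS$ and, for iii), a condition (S3) on the time tail of $D_\gamma\bS$. We never
use (S2), and (S3) is proved in \eqref{eq:time} below.

\paragraph{On the proofs.}
In \cite{CGV2}, existence passes through spectral solutions in $L^2$, fractional
integration by parts, a uniform integrability estimate, a density argument and
four lemmas on the boundary behaviour of $\bP_\alpha$ and of the test functions.
Part i) is then obtained by extracting a subsequence and identifying its limit.
All these steps are replaced here by the continuity lemma of
Section~\ref{sec:kernel}, from which i) and ii) are read off in
Section~\ref{sec:wp}. Part iii) is proved in Section~\ref{sec:bc}, without the
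boundary limit theorem for the elliptic problem that \cite{CGV2} imports from
\cite{AGV}.

We retain from \cite{CGV2} the change of variables \eqref{eq:tail}, the test
function that gives uniqueness, and the probability measure $\nu_x$ of
Section~\ref{sec:bc}, whose density is called $\Upsilon$ there. No result of
that paper is assumed.

\section{One kernel for interior and boundary data}
\label{sec:kernel}

\subsection{Subordination}

We recall two standard identities, valid for measurable $F\ge0$. First,
Tonelli's theorem and the substitution $\sigma=\tau t^\alpha$ give
\begin{equation}\label{eq:tail}
\int_\eps^\infty F^\sharp(t)\diff t
=\int_0^\infty\Phi_\alpha(\tau)\int_{\tau\eps^\alpha}^\infty F(\sigma)\diff\sigma\diff\tau,
\qquad\eps\ge0 .
\end{equation}
Taking $\eps=0$, we see that $F\mapsto F^\sharp$ preserves the integral over
$(0,\infty)$. Since $|F^\sharp|\le|F|^\sharp$ for signed $F$, it is a linear
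contraction of $X$.

The second identity is needed only for Caputo initial data:
\begin{equation}\label{eq:IP}
\cI^{1-\alpha}F^\sharp(t)=\int_0^\infty\Phi_\alpha(\tau)F(\tau t^\alpha)\diff\tau,
\qquad\text{so that}\qquad \cI^{1-\alpha}\bP_\alpha=\bS_\alpha .
\end{equation}
For fixed $t$, each side integrates $F$ against a positive measure. By
uniqueness of Laplace transforms it suffices to take
$F(\sigma)=e^{-\lambda\sigma}$, $\lambda\ge0$. Differentiating \eqref{eq:Phi}
gives
$F^\sharp(t)=\sum_n(-\lambda)^nt^{\alpha n+\alpha-1}/\Gamma(\alpha n+\alpha)$.
Applying $\cI^{1-\alpha}$ term by term yields
$\sum_n(-\lambda t^\alpha)^n/\Gamma(\alpha n+1)$, which is the right-hand side.

\subsection{Continuity with respect to the pole}

For $y\in\oO$ define
\[
q_y(t,x)=\delta(x)^\gamma p(t,x,y),\qquad K_y=q_y^\sharp,
\]
and put $K_y(t,x)=0$ for $t\le0$. By the definition of $\bP_\alpha$ and by
\eqref{E},
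\begin{equation}\label{eq:K}
K_y(t,x)=
\begin{dcases}
\bP_\alpha(t,x,y)/\delta(y)^\gamma, & y\in\Omega,\\
D_\gamma\bP_\alpha(t,x,y), & y\in\pO .
\end{dcases}
\end{equation}

\begin{lemma}\label{lem:key}
The map $y\mapsto K_y$ is continuous from $\oO$ to $X$. In particular it is
uniformly continuous, and $M=\max_{y\in\oO}\|K_y\|_X$ is finite.
\end{lemma}

\begin{proof}
The identity $\cS(t)\varphi_1=e^{-\lambda_1t}\varphi_1$, divided by
$\delta^\gamma$, reads
\[
\int_\Omega q_y(t,x)\varphi_1(x)\diff x=e^{-\lambda_1t}\psi_1(y).
\]
It holds for every $y\in\oO$, since both sides are continuous there. Integrating
in $t$ gives $\|q_y\|_X=\psi_1(y)/\lambda_1$. Hence, if $y_n\to y$, the
non-negative functions $q_{y_n}$ converge to $q_y$ pointwise and their integrals
converge too. By Scheff\'e's lemma \cite{Sch}, this implies $q_{y_n}\to q_y$ in
$X$. Finally, $\|K_{y_n}-K_y\|_X\le\|q_{y_n}-q_y\|_X$.
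\end{proof}

\section{Weak-dual solutions}
\label{sec:wp}

\subsection{Well-posedness. Proof of Theorem \ref{thm:main} ii)}

Collect the data in the finite signed measure on $[0,T)\times\oO$
\[
\diff\mu=u_0(y)\delta(y)^\gamma\diff y\diff\kappa_\bullet(\tau)
+f(\tau,y)\delta(y)^\gamma\diff y\diff\tau
+h(\tau,\zeta)\diff\zeta\diff\tau,
\]
whose last term lives on $(0,T)\times\pO$. By \eqref{eq:K} and \eqref{eq:IP},
formula \eqref{eq:H} becomes
\begin{equation}\label{eq:u}
u(t,x)=\int K_y(t-\tau,x)\diff\mu(\tau,y).
\end{equation}
By Tonelli's theorem this integral converges absolutely for a.e.\ $(t,x)$, and
$\|u\|_{X_T}$ is at most $M$ times the total variation of $\mu$. This is the
stated estimate.

Given a test function $\phi$, set
\[
V(t,y)=\int_0^t\!\!\int_\Omega K_y(\sigma,x)\,\phi(t-\sigma,x)\diff x\diff\sigma,
\qquad t\in[0,T],\ y\in\oO .
\]
Since $|\phi|\le C\varphi_1$, we have $|V|\le CM$ and
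$|V(t,y)-V(t,y')|\le C\|K_y-K_{y'}\|_X$. The symmetry of $\bP_\alpha$ shows that
$V=v/\delta^\gamma$ in $\Omega$. Thus, by Lemma~\ref{lem:key}, $D_\gamma v$
exists and equals $V$ on $\pO$. The right-hand side of \eqref{eq:weak} is
therefore $\int V(T-\tau,y)\diff\mu$, and Fubini's theorem gives
\[
\int V(T-\tau,y)\diff\mu
=\int\!\!\int_\tau^T\!\!\int_\Omega K_y(t-\tau,x)\phi(T-t,x)\diff x\diff t\diff\mu
=\int_0^T\!\!\int_\Omega u(t,x)\phi(T-t,x)\diff x\diff t .
\]
So $u$ is a weak-dual solution. If $w$ is the difference of two solutions, the
choice $\phi(t,x)=\varphi_1(x)\sign w(T-t,x)$ in \eqref{eq:weak} gives
$\|w\|_{X_T}=0$. \qed

\subsection{Sources approaching the boundary. Proof of Theorem \ref{thm:main} i)}

In $A_j$ use the normal coordinates $y=\zeta+r\,n(\zeta)$, where $n$ is the inner
unit normal and $1/j<r<2/j$. Then $\diff y=(1+O(1/j))\diff r\diff\zeta$, and
hence
\[
\frac{|\pO|}{|A_j|}\diff y=\rho_j(\zeta,r)\diff r\diff\zeta,
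\qquad\text{with}\quad\rho_j\ge0,\quad
\int_{1/j}^{2/j}\rho_j(\zeta,r)\diff r=1+O(1/j)
\]
uniformly in $\zeta$. Put
$K_\zeta^j=\int_{1/j}^{2/j}K_{\zeta+rn(\zeta)}\,\rho_j(\zeta,r)\diff r$. If
$\omega$ is the modulus of continuity of $y\mapsto K_y$, then
\[
\eta_j:=\sup_{\zeta\in\pO}\|K^j_\zeta-K_\zeta\|_X
\le C\omega(2/j)+CM/j\longrightarrow0 .
\]
By \eqref{eq:u},
\[
\big(\cH[0,f_j,0]-\cH[0,0,h]\big)(t,x)
=\int_0^T\!\!\int_{\pO}(K^j_\zeta-K_\zeta)(t-\tau,x)\,h(\tau,\zeta)\diff\zeta\diff\tau,
\]
and by Tonelli's theorem the $X_T$ norm of this function is at most
$\eta_j\|h\|_{L^1}$. \qed

\section{The singular boundary condition}
\label{sec:bc}

\subsection{A lower bound for \texorpdfstring{$u^\star$}{u*}}

Contributions to $\cH[0,0,h](t,x)$ that come from far away, in space or in time,
will be negligible provided $u^\star$ does not vanish at the boundary. This is a
consequence of \eqref{S1}, through the classical principle of positivity of mass
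from potential theory.

\begin{lemma}\label{lem:ustar}
We have $\gamma\ge2s-1$, and $\inf_\Omega u^\star>0$.
\end{lemma}

\begin{proof}
The principle says that if $g\in L^2(\Omega)$ and $w=\cG g\ge0$, then
\begin{equation}\label{eq:mass}
\int_\Omega g=\lim_{t\to0^+}\int_\Omega\frac{w-\cS(t)w}{t}
=\lim_{t\to0^+}\int_\Omega w\,\frac{1-\cS(t)1}{t}\ge0 .
\end{equation}
Suppose that $\gamma<2s-1$. Choose $\theta\in(0,\gamma]$ so small that
$a=d-2s+\gamma+\theta<d-1$. By \eqref{G1},
\[
\cG[\delta^{-1}](x)\le C\delta(x)^\gamma
\int_\Omega\frac{\delta(y)^{\theta-1}}{|x-y|^{a}}\diff y\le C_0\,\varphi_1(x).
\]
To bound the integral near $\pO$, integrate first over the hypersurfaces
$\{\delta=r\}$, using $a<d-1$, and then in $r$, using $\theta>0$. Away from $\pO$
use $a<d$. Now \eqref{eq:mass} applies to
$g=C_0\lambda_1\varphi_1-(\delta^{-1}\wedge m)$ for every $m>0$. Letting
$m\to\infty$ gives $\int_\Omega\delta^{-1}<\infty$, which is false. Hence
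$\gamma\ge2s-1$.

The set of $\zeta\in\pO$ with $\delta(x)\le|x-\zeta|\le2\delta(x)$ has measure at
least $c\,\delta(x)^{d-1}$. So \eqref{eq:ustar} and \eqref{G2} give
$u^\star\ge c\,\delta^{2s-\gamma-1}$, and the exponent is not positive.
\end{proof}

\begin{remark}
The bound on $\cG[\delta^{-1}]$ is a special case of the estimates for
$\cG[\delta^\beta]$ in \cite{AGV}. It is noted in \cite{CGV1} that no operator
with $2s-\gamma-1>0$ is known; the lemma shows that no submarkovian one exists.
In particular the exceptional range $\gamma\le s-\frac12$ discussed in
\cite{AGV,CGV2} does not occur under \eqref{S1}.
\end{remark}

\subsection{Boundary values. Proof of Theorem \ref{thm:main} iii)}

By \eqref{eq:tail} and \eqref{E},
$\int_0^\infty K_\zeta(\sigma,x)\diff\sigma=D_\gamma\bG(x,\zeta)$. Hence
\[
\diff\nu_x=\frac{K_\zeta(\sigma,x)}{u^\star(x)}\diff\sigma\diff\zeta
\]
is a probability measure on $(0,\infty)\times\pO$. Extending $h$ by zero to
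negative times, we have
\begin{equation}\label{eq:average}
\frac{\cH[0,0,h](t,x)}{u^\star(x)}=\int h(t-\sigma,\zeta)\diff\nu_x(\sigma,\zeta).
\end{equation}
We show that $\nu_x$ concentrates at $(0,\zeta_0)$ as $x\to\zeta_0$. Fix
$0<\eps<t$. For $|x-\zeta_0|<\eps/2$, \eqref{G2} and Lemma~\ref{lem:ustar} give
\begin{equation}\label{eq:space}
\nu_x\{|\zeta-\zeta_0|>\eps\}
=\frac1{u^\star(x)}\int_{\{|\zeta-\zeta_0|>\eps\}}D_\gamma\bG(x,\zeta)\diff\zeta
\le C_\eps\,\delta(x)^\gamma\longrightarrow0 .
\end{equation}
Next, let
\[
R_x(r)=\frac1{u^\star(x)}\int_r^\infty\!\!\int_{\pO}
D_\gamma\bS(\sigma,x,\zeta)\diff\zeta\diff\sigma .
\]
Then $0\le R_x\le1$ by \eqref{E}, and $R_x(r)\le C_r\,\delta(x)^\gamma$ for each
$r>0$ by \eqref{eq:pbound} and Lemma~\ref{lem:ustar}. By \eqref{eq:tail} and
dominated convergence,
\begin{equation}\label{eq:time}
\nu_x\{\sigma>\eps\}
=\int_0^\infty\Phi_\alpha(\tau)R_x(\tau\eps^\alpha)\diff\tau\longrightarrow0 .
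\end{equation}
This limit is exactly the assumption (S3) of \cite{CGV2}. Since $h$ is bounded,
\eqref{eq:average}, \eqref{eq:space} and \eqref{eq:time} yield
\[
\limsup_{x\to\zeta_0}\bigg|\frac{\cH[0,0,h](t,x)}{u^\star(x)}-h(t,\zeta_0)\bigg|
\le\sup_{0<\sigma\le\eps,\ |\zeta-\zeta_0|\le\eps}|h(t-\sigma,\zeta)-h(t,\zeta_0)| .
\]
Letting $\eps\to0$ finishes the proof. \qed

\appendix

\section{The heat kernel. Proof of Proposition \ref{prop:heat}}
\label{app}

We follow the plan of \cite{CGV1}, which is to bound the eigenfunctions and sum
the spectral series. Conjugating by the boundary weight, as in Davies and Simon
\cite{DS}, keeps the argument brief.

Let $\diff m=\delta^{2\gamma}\diff x$ and
$\cT g=\delta^{-\gamma}\cG[\delta^\gamma g]$. The functions
$\psi_i=\varphi_i/\delta^\gamma$ form an orthonormal basis of $L^2(m)$, and
$\cT\psi_i=\lambda_i^{-1}\psi_i$. With respect to $m$, the operator $\cT$ has the
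symmetric kernel
\begin{equation}\label{eq:k}
k(x,y)=\frac{\bG(x,y)}{\delta(x)^\gamma\delta(y)^\gamma}
\asymp|x-y|^{2s-d}\big(\delta(y)\vee|x-y|\big)^{-2\gamma},
\end{equation}
by \eqref{G1} and because $\delta(x)\vee|x-y|\asymp\delta(y)\vee|x-y|$. For
$\ell>1$ it follows that
\[
k(x,y)^\ell\,\delta(y)^{2\gamma}\le C|x-y|^{\ell(2s-d)-2\gamma(\ell-1)} .
\]
Choose $1-\frac1\ell=\frac1{2N}$, with the integer $N$ so large that the last
exponent exceeds $-d$. Then $\sup_x\|k(x,\cdot)\|_{L^\ell(m)}<\infty$. By Young's
inequality for integral operators, $\cT$ is bounded from $L^a(m)$ to $L^b(m)$
whenever $1\le a\le b\le\infty$ and $\frac1a-\frac1b=\frac1{2N}$. Therefore
$\cT^N:L^2(m)\to L^\infty$ is bounded. In particular $\psi_i\in L^\infty$, and
then $\psi_i=\lambda_i\cT\psi_i\in C(\oO)$ by \eqref{G3}.

Fix $x\in\oO$ and let $g=\sum_{i\le n}\lambda_i^{-N}\psi_i(x)\psi_i$. Then
$\|g\|_{L^2(m)}^2=\cT^Ng(x)\le C\|g\|_{L^2(m)}$, so
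\[
\sum_{i=1}^\infty\lambda_i^{-2N}\psi_i(x)^2\le C^2 .
\]
This gives $\|\psi_i\|_\infty\le C\lambda_i^N$ and, after integration against
$m$, $\sum_i\lambda_i^{-2N}<\infty$. For $t\ge r>0$ we deduce
\[
\sum_ie^{-\lambda_it}\|\psi_i\|_\infty^2
\le Ce^{-\lambda_1(t-r)}\sum_i\lambda_i^{2N}e^{-\lambda_ir}
\le C_r\,e^{-\lambda_1t}.
\]
Thus $p(t,x,y)=\sum_ie^{-\lambda_it}\psi_i(x)\psi_i(y)$ converges uniformly on
$[r,\infty)\times\oO\times\oO$, is continuous, and satisfies \eqref{eq:pbound}.
By construction $\delta(x)^\gamma\delta(y)^\gamma p(t,x,y)$ is the kernel of
$\cS(t)$, and $p\ge0$ by \eqref{S1}.

Finally, since $\bG>0$, the function $|\varphi_1|$ also maximises the Rayleigh
quotient of $\cG$, so we may take $\varphi_1\ge0$. As $2s-d\le1$, \eqref{eq:k}
gives $k(x,y)\ge c|x-y|$. Hence
$\psi_1(x)\ge c\lambda_1\int_\Omega|x-y|\,\psi_1(y)\diff m(y)>0$ for every
$x\in\oO$. \qed

\end{document}
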